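\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\eb}{\mathbf e}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
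\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Universality of the $S$-Lawrence property of toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrovi\'c, Thoma and Vladoiu proved that a toric ideal is strongly robust exactly when its bouquet ideal is $S$-Lawrence, where $S$ is the set of mixed bouquets. For a fixed bouquet ideal, the complements of these sets $S$ form its strongly robust complex. We determine which complexes occur: all of them do. Every simplicial complex with $m$ vertices is the strongly robust complex of a simple, positively graded toric ideal of dimension at most $2m$, and this dimension is optimal up to a factor of two. In codimension at most three, by contrast, the complex is always a simplex, so that strong robustness can be tested one bouquet at a time. We show that this fails in codimension six.
\end{abstract}
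\maketitle

\section*{Introduction}

A toric ideal is \emph{strongly robust} if its Graver basis consists of indispensable binomials. Its minimal binomial generating set, its reduced Gr\"obner bases and its Graver basis are then one and the same set. Lawrence ideals are the classical examples \cite[Chapter 7]{St}, and the general case was characterized in \cite{PTV} by means of bouquets. This paper determines how much freedom that characterization leaves, and sharpens it in small codimension. We review what is known and then state the results, Theorems A--C.

\subsection*{The $S$-Lawrence criterion}
Two columns of an integer matrix $A$ lie in the same \emph{bouquet} if their Gale vectors are proportional. A bouquet is \emph{mixed} if two of its Gale vectors point in opposite directions. Columns with zero Gale vector do not affect the bases of $I_A$, and we assume throughout that there are none. Collapsing each of the $s$ bouquets to one column gives the \emph{bouquet matrix} $T$. It is \emph{simple}, meaning that its bouquets are singletons, and $I_T$ has the same codimension as $I_A$. If $S\subseteq[s]$ indexes the mixed bouquets, then \cite[Theorem 4.2]{PTV} states that
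\[
I_A \text{ is strongly robust}\quad\Longleftrightarrow\quad I_T \text{ is $S$-Lawrence}.
\]
The condition on the right holds when no element of the Graver basis $\Gr(T)$ has a proper semiconformal decomposition that is conformal on $S$. Two general properties are noted in \cite{PTV}: the condition holds for $S=[s]$, and it persists when $S$ is enlarged. That paper closes by pointing out that nothing special is known for intermediate $S$.

\subsection*{The strongly robust complex}
Kosta, Thoma and Vladoiu \cite{KTV1} collected this information in the \emph{strongly robust complex}
\[
\Delta_T=\{\omega\subseteq[s] : I_T \text{ is $([s]\setminus\omega)$-Lawrence}\}.
\]
Thus $I_A$ is strongly robust if and only if its non-mixed bouquets form a face of $\Delta_T$. We call $i$ a \emph{vertex} only if $\{i\}$ is a face. In codimension two, the complex can be computed from the Gale diagram, see \cite{Su} and \cite[Section 4]{KTV1}. For monomial curves it has at most one vertex \cite{KTV2}. Simplices of every dimension occur \cite{KTV3}. A question of Sullivant \cite{Su} amounts to the inequality $\dim\Delta_T<\rank T$, which is proved in \cite{KTV3} for configurations in general position. We know of no earlier example in which $\Delta_T$ is not a simplex.

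\subsection*{Which complexes occur}
Our main result is the following. The dimension of $I_T$ means the Krull dimension of its quotient ring, that is, $\rank T$.

\smallskip
\noindent\textbf{Theorem A} (Theorem~\ref{universal} and Corollary~\ref{lower}) \textit{Let $\Delta$ be any simplicial complex with vertex set $[m]$, $m\geq1$. There is a simple, positively graded toric ideal $I_T$ of dimension at most $2m$ with $\Delta_T=\Delta$. No simple toric ideal of dimension less than $m$ has this complex.}
\smallskip

So, once the indices that must lie in every $S$ are set aside, monotonicity is the only constraint on the sets $S$ in the criterion of \cite{PTV}. The minimal ones can form an arbitrary antichain. The substance of Theorem A is the construction. The lower bound, which contains the inequality mentioned above, is included to measure its efficiency. That bound is attained not only by simplices:

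\smallskip
\noindent\textbf{Theorem B} (Theorem~\ref{boundary}) \textit{For every $m\geq 2$ there is a simple, positively graded toric ideal of dimension $m$ and codimension $10$ whose strongly robust complex consists of all proper subsets of $[m]$.}
\smallskip

For $m=2$ this shows that the complex, which is a simplex for monomial curves, need not be one for surfaces. For large $m$ it shows that, even in fixed codimension, strong robustness cannot be decided by examining a bounded number of non-mixed bouquets at a time.

\subsection*{A sharper criterion in small codimension}
In codimension at most three the situation is the opposite one.

\smallskip
\noindent\textbf{Theorem C} (Theorem~\ref{local}) \textit{Let $A$ have bouquet matrix $T$, and let $S\subseteq[s]$ index its mixed bouquets. Suppose that $I_A$ has codimension at most three, or that $\Gr(T)$ consists of circuits. Then the following are equivalent:
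\\ $(a)$ $I_A$ is strongly robust;
\\ $(b)$ $I_T$ is $([s]\setminus\{i\})$-Lawrence for each $i\notin S$;
\\ $(c)$ no element of $\Gr(T)$ has a proper decomposition, semiconformal or not, that is conformal on $S$.}
\smallskip

Example~\ref{six} shows that Theorem C is false in codimension six. We do not settle codimensions four and five, nor do we find the exact least dimension in Theorem A; see Question~\ref{open}.

\section{Crossing sets of a toric ideal}\label{sec:crossing}

Let $T$ be an integer matrix with $s$ columns, let $L=\Ker_\ZZ(T)$, and let $L_\RR$ be the real span of $L$. Then $T$ is simple if and only if the $s$ coordinate functions on $L_\RR$ are nonzero and pairwise non-proportional. We write $\vb\sqsubseteq\ub$ if each $v_i$ lies between $0$ and $u_i$; ``between'' always includes the endpoints. A sum is \emph{conformal} if all summands lie in one closed orthant. The Graver basis $\Gr(T)$ is the set of $\sqsubseteq$-minimal nonzero vectors of $L$. Unit vectors are denoted by $\eb_i$.

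\begin{Definition}
The \emph{crossing set} of two vectors is $\cross(\vb,\wb)=\{i: v_iw_i<0\}$. A \emph{Graver pair} is a pair $(\vb,\wb)$ of nonzero vectors of $L$ with $\vb+\wb\in\Gr(T)$. It is \emph{semiconformal} if the entries $v_i$ with $i\in\cross(\vb,\wb)$ all have the same sign.
\end{Definition}

The crossing set of a Graver pair is never empty, and it does not change when the two vectors are exchanged or both are negated. A Graver pair is semiconformal exactly when one of its two orderings is a semiconformal decomposition in the sense of \cite{PTV}. Hence, for simple $T$ and $\omega\subseteq[s]$,
\begin{equation}\label{criterion}
\omega\notin\Delta_T\iff \cross(\vb,\wb)\subseteq\omega \text{ for some semiconformal Graver pair } (\vb,\wb).
\end{equation}
This is the only description of $\Delta_T$ that we use.

We also need a bound of Ewald and Wessels \cite{EW} on Hilbert basis elements; see also Liu, Trotter and Ziegler \cite{LTZ}. We recall the short proof.

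\begin{Lemma}\label{height}
Let $\zb_1,\dots,\zb_r$, $r\geq3$, be linearly independent vectors of a lattice. Let $\ub=\sum\theta_j\zb_j$ be a lattice vector with all $\theta_j\geq0$ and $\sum\theta_j\geq r-1$. Then $\ub$ is a sum of two nonzero lattice vectors in the cone spanned by the $\zb_j$.
\end{Lemma}
\begin{proof}
We may assume that the lattice has rank $r$, and we use induction on the index of $\sum\ZZ\zb_j$. If some $\theta_j\geq1$, take $\zb_j$ and $\ub-\zb_j$. Otherwise $0<\theta_j<1$ for all $j$, and the lattice vector $\zb=\sum(1-\theta_j)\zb_j$ has coefficient sum at most $1$. Subtract from $\ub$ the largest real multiple of $\zb$ that leaves all coefficients nonnegative. One of them, say that of $\zb_1$, becomes zero. Thus $\ub$ is a nonnegative combination of $\zb,\zb_2,\dots,\zb_r$ with coefficient sum at least $r-1$. Passing to these vectors multiplies the index by $1-\theta_1<1$.
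\end{proof}

\section{Blocks of unit fractions}\label{sec:blocks}

A coordinate belonging to $S$ rules out every Graver pair that has opposite signs in it. In this section we replace a coordinate by a block of coordinates that is slightly more permissive: it allows opposite signs, but only for a few small values. The model is the identity
\[
\frac12+\frac23+\frac45+\frac1{30}=2,
\]
familiar from the non-normal lattice simplex of the weighted projective space $\mathbb P(1,6,10,15)$. To obtain toric ideals, and not merely lattice ideals, we need many such identities with coprime denominators.

\begin{Lemma}\label{triples}
Outside any given finite set of primes there are distinct primes $a,b,c$ such that
\begin{equation}\label{egypt}
\frac\alpha a+\frac\beta b+\frac\gamma c+\frac1{abc}=2
\end{equation}
for some integers $0\leq\alpha<a$, $0\leq\beta<b$ and $0\leq\gamma<c$.
\end{Lemma}
\begin{proof}
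Take distinct odd primes $a,b$ outside the set. By Dirichlet's theorem there is a prime $c$ outside the set with $bc\equiv1\pmod a$ and $ac\equiv1\pmod b$. Put $\alpha=a-1$ and $\beta=b-1$, and choose $0\leq\gamma<c$ with $\gamma ab\equiv-1\pmod c$. The left side of \eqref{egypt} is then an integer greater than $1$ and less than $3$.
\end{proof}

\begin{Definition}
Choose $k$ pairwise disjoint triples $(a_i,b_i,c_i)$ as in Lemma~\ref{triples}. A \emph{block of capacity $k$} is the group $\ZZ^{4k+1}$ with the \emph{weight}
\[
\wt(\xb)=x_0+\sum_{i=1}^k\Big(\frac{x_{i1}}{a_i}+\frac{x_{i2}}{b_i}+\frac{x_{i3}}{c_i}+\frac{x_{i4}}{a_ib_ic_i}\Big).
\]
A \emph{state} is a vector of integer weight. A \emph{substate} of $\xb$ is a state $\yb\sqsubseteq\xb$. A state is \emph{reduced} if it has no nonzero substate of weight zero.
\end{Definition}

We write $d_j$ for the denominator of the coordinate $j$, with $d_0=1$. Thus $d_j\eb_j$ is a state of weight $1$.

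\begin{Lemma}\label{pieces}
In a block of capacity $k$, every state is a conformal sum of nonzero states with weights in $\{0,\pm1,\pm2\}$, of which at most $k$ have weight $2$ and at most $k$ have weight $-2$.
\end{Lemma}
\begin{proof}
Since the triples are disjoint, each quadruple $(x_{i1},\dots,x_{i4})$ of a state has integer weight. It therefore suffices to treat a state supported on one quadruple, with $k=1$.

Any such state $\xb$ of weight at least $3$ has a proper conformal decomposition into states. Indeed, if some $x_j\geq d_j$, we split off $d_j\eb_j$. Otherwise the four fractions $x_j/d_j$ are less than $1$, hence all positive, and Lemma~\ref{height} applies to the four vectors $d_j\eb_j$ in the lattice of states. If $\wt(\xb)=4$, then the first case occurs and leaves a remainder of weight $3$. So $\xb$ is then a conformal sum of three nonzero states. The same statements hold for negative weights.

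Now take a conformal decomposition into as many nonzero states as possible. By the above, all weights lie in $\{0,\pm1,\pm2\}$, and neither $2$ nor $-2$ occurs twice.
\end{proof}

We call the summands in Lemma~\ref{pieces} \emph{pieces}. The next lemma contains everything that we need about weights.

\begin{Lemma}\label{rules}
In a block of capacity $k$ the following hold.
\begin{enumerate}
\item[(a)] Let $\xb,\yb$ be states such that $\cross(\xb,\yb)=\emptyset$ and $\xb+\yb$ is reduced. If $\wt(\xb)\wt(\yb)<0$, then one of $|\wt(\xb)|$, $|\wt(\yb)|$ equals $1$, and the other is even and at most $2k$.
\item[(b)] Let $\xb$ be a reduced state of weight $n$, and let $j$ be an integer between $0$ and $n$. If $j$ is even, or $n$ is odd, or $|n|>2k$, then $\xb$ has a substate of weight $j$.
\item[(c)] Let $n$ be a negative integer or one of $2,4,\dots,2k$. There are states $\xb,\yb$ of weights $n,-1$ such that $\cross(\xb,\yb)=\emptyset$ and $\xb+\yb$ is reduced. The weights of the substates of $\xb+\yb$ lie in $[n-1,0]$ if $n<0$, and in $[-1,n]$ if $n>0$.
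\end{enumerate}
\end{Lemma}
\begin{proof}
Consider a list of numbers from $\{0,\pm1,\pm2\}$ with no nonempty sublist of sum zero. It contains none of $(0)$, $(1,-1)$, $(2,-2)$ and $\pm(2,-1,-1)$. So either its entries are all positive, or they are all negative, or it is $\pm(2,\dots,2,-1)$.

(a) The weights of the pieces of $\xb$ and $\yb$ together form such a list, and both signs occur. After negating and exchanging $\xb,\yb$ if necessary, the list is $(2,\dots,2,-1)$ and $\wt(\yb)<0$. Then $\yb$ is the piece of weight $-1$, and $\xb$ consists of at most $k$ pieces of weight $2$.

(b) We may assume $n>0$. If the weights of the pieces are $(2,\dots,2,-1)$, or if they are positive and include a $1$, then every integer in $[0,n]$ is a subsum. Otherwise they all equal $2$. In that case $n$ is even, $n\leq 2k$, and every even $j$ is a subsum.

(c) Put $\yb=-\eb_0$. If $n<0$, take $\xb=n\eb_0$. If $n>0$, let $\xb$ have the entries $(\alpha,\beta,\gamma,1)$ of \eqref{egypt} in $n/2$ of the quadruples, and zeros elsewhere. A substate of $(\alpha,\beta,\gamma,1)$ with last entry $0$ has its other entries divisible by $a,b,c$ respectively, so it is zero. Taking complements, we see that the only other substate is $(\alpha,\beta,\gamma,1)$ itself. Hence the nonzero substates of $\xb+\yb$ have weights in $\{-1,1,2,\dots,n\}$.
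\end{proof}

We now assemble blocks into a matrix. Let $f_1,\dots,f_m$ and $\ell_1,\dots,\ell_q$ be integral linear forms on $M=\ZZ^r$; a form may appear in both lists. Attach a block to each $\ell_j$, and put
\begin{equation}\label{lattice}
L=\big\{(f_1(\lambda),\dots,f_m(\lambda),\xb^1,\dots,\xb^q):\ \lambda\in M,\ \wt(\xb^j)=\ell_j(\lambda)\text{ for all } j\big\},
\end{equation}
where $\xb^j$ is a state of the $j$-th block. We impose three conditions.
\begin{enumerate}
\item[(H1)] The $f_i$ are nonzero and pairwise non-proportional.
\item[(H2)] The $m+q$ forms generate $\Hom(M,\ZZ)$. If any one $\ell_j$ is omitted, the others still generate a subgroup of finite index.
\item[(H3)] For each nonzero $\lambda\in M$, at least two of the numbers $\ell_j(\lambda)$ are nonzero, or one of them has absolute value at least $3$.
\end{enumerate}
By (H3), a vector of $L$ determines $\lambda$, which we call its \emph{type}. The first $m$ coordinates are indexed by $[m]$, and the others are called \emph{block coordinates}.

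\begin{Proposition}\label{assemble}
Assume {\rm(H1)--(H3)} and fix positive capacities. The primes of the blocks can be chosen so that $L=\Ker_\ZZ(T)$ for a simple matrix $T$ of rank $m+q-r$. Moreover:
\begin{enumerate}
\item[(a)] no block coordinate is a vertex of $\Delta_T$;
\item[(b)] if $(\vb,\wb)$ is a Graver pair with $\cross(\vb,\wb)\subseteq[m]$, then every block of $\vb+\wb$ is reduced;
\item[(c)] negating suitable block columns makes $I_T$ positively graded and leaves $\Delta_T$ unchanged.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma~\ref{triples}, we may choose all the primes distinct and dividing none of the $q$ indices in (H2). An integer vector in the rational span of $L$ has the form \eqref{lattice} with $\lambda\in\QQ^r$ and integer vectors $\xb^j$. Let $\pi$ be a prime. If $\pi$ is used in no block, then all $m+q$ forms are $\pi$-integral at $\lambda$. If $\pi$ is used in the $j$-th block, this holds for all forms but $\ell_j$. In both cases $\lambda$ is $\pi$-integral, by (H2) and the choice of primes. So $\lambda\in M$, and $L$ is saturated. Hence $L=\Ker_\ZZ(T)$ for some integer matrix $T$. If there are $b$ block coordinates, then $L$ has rank $r+b-q$ in $\ZZ^{m+b}$, so $\rank T=m+q-r$.

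For coordinates $j,j'$ of the same block we have $d_j\eb_j-d_{j'}\eb_{j'}\in L$. Since a block has at least five coordinates, some vector of $L$ is nonzero at a given block coordinate and zero at any other given coordinate. Together with (H1), this shows that $T$ is simple. Note also that, by (H2), a vector of $L$ supported on one block has type zero, and therefore weight zero.

(a) Given a block coordinate $j$, choose two other coordinates $j',j''$ of its block with coprime denominators. By the last observation, $d_{j'}\eb_{j'}-d_{j''}\eb_{j''}\in\Gr(T)$. Thus $(d_{j'}\eb_{j'}-d_j\eb_j,\ d_j\eb_j-d_{j''}\eb_{j''})$ is a Graver pair with crossing set $\{j\}$.

(b) Suppose that a block of $\ub=\vb+\wb$ has a nonzero substate of weight zero. Extended by zeros, any such substate lies in $L$, so it equals $\ub$. Since no block coordinate is crossed, $\vb$ and $\wb$ vanish on the other blocks. The weights of their pieces in the remaining block have sum zero, and no proper nonempty sublist has sum zero. So they form one of the lists $(0)$, $(1,-1)$, $(2,-2)$, $\pm(2,-1,-1)$, and this block of $\vb$ has weight in $[-2,2]$. By (H3), $\vb$ has type zero. Then $\cross(\vb,\wb)=\emptyset$, a contradiction.

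(c) The first $m$ columns of $T$ are linearly independent by (H3). No block column is zero, because unit vectors have nonzero weight. Choose a linear functional that is positive on the first $m$ columns and nonzero on the others, and negate the columns on which it is negative. This preserves Graver pairs and their crossing sets. It also preserves semiconformality when the crossing set is a singleton or lies in $[m]$. By (a) and \eqref{criterion}, the complex is unchanged.
\end{proof}

Let $\ub\in L$ have type $\lambda$. We say that $\kappa\in M$ \emph{splits off} $\ub$ if each $f_i(\kappa)$ lies between $0$ and $f_i(\lambda)$, and the $j$-th block of $\ub$ has a substate of weight $\ell_j(\kappa)$ for each $j$. There is then a vector $\zb\in L$ of type $\kappa$ with $\zb\sqsubseteq\ub$. Hence only $0$ and $\lambda$ can split off an element of $\Gr(T)$ of type $\lambda$.

\section{Realizing an arbitrary simplicial complex}\label{sec:universal}

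Let $\Delta$ be a simplicial complex with vertex set $[m]$ and minimal non-faces $\sigma_1,\dots,\sigma_n$. Assume for now that $n\geq1$. We shall choose forms that all take the value $1$ on one vector $\varepsilon$. In a Graver pair with crossing set in $[m]$, congruences between the forms will force one type to be $\pm\varepsilon$. The capacities will confine the other type to a unimodular simplex, whose vertices record the sets $\sigma_j$.

For $i\in[m]$ put $c_{i0}=i$. For $1\leq j\leq n$ put $c_{ij}=0$ if $i\in\sigma_j$, and $c_{ij}=1$ otherwise. Take distinct primes $\pi_0,\dots,\pi_n\geq5$ and set $N=4\pi_0\cdots\pi_n$. For $1\leq j\leq n$ let $Q_j$ be a power of $\pi_j$ that exceeds $Nm(n+1)$, and define the positive integer
\[
R=Q_1\cdots Q_n\Big(N+4+4N\sum_{j=1}^n\frac{1-c_{1j}}{Q_j}\Big).
\]
Let $Q_0$ be a power of $\pi_0$ exceeding $Nm(n+1)$, multiplied by all the primes that divide $R$ but not $N$. Then $Q_0,\dots,Q_n$ are odd and pairwise coprime, and every prime factor of $R$ divides $2Q_0\cdots Q_n$.

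On $M=\ZZ^{n+2}$, with coordinates $(t,p_0,\dots,p_n)$ and corresponding basis $\varepsilon,\varepsilon_0,\dots,\varepsilon_n$, consider the forms
\[
f_i=t-N\sum_{j=0}^n c_{ij}p_j,\qquad h_j=t-Q_jp_j,\qquad g=t+4\sum_{j=0}^n p_j.
\]
The list $\ell_1,\dots,\ell_q$ is $f_1,\dots,f_m,h_0,\dots,h_n,g$. The block of $g$ has capacity $3$, and all other blocks have capacity $1$. We shall use the identities
\begin{align}
\Big(1+\sum_{j=0}^n\frac4{Q_j}\Big)\,t&=g+\sum_{j=0}^n\frac4{Q_j}\,h_j,\label{first}\\
f_i&=\eta_i\,t+\sum_{j=0}^n\frac{Nc_{ij}}{Q_j}\,h_j,\qquad\text{where }\ \eta_i=1-\sum_{j=0}^n\frac{Nc_{ij}}{Q_j}>0.\label{second}
\end{align}

\begin{Lemma}\label{hypotheses}
These forms satisfy {\rm(H1)--(H3)}.
\end{Lemma}
\begin{proof}
The coefficients of $t$ and $p_0$ give (H1). By \eqref{first}, the forms $g,h_0,\dots,h_n$ are a basis over $\QQ$. By \eqref{first} and \eqref{second}, all coefficients of $f_1$ in this basis are positive. So any $q-1$ of $\ell_1,\dots,\ell_q$ span over $\QQ$. This gives (H3) and the second part of (H2).

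For the first part of (H2), we show that the forms have no nontrivial common zero $(t,p_0,\dots,p_n)$ modulo any prime $\pi$. Suppose that $t=0$. The forms $h_j$ show that $p_j=0$ unless $\pi\mid Q_j$. The latter happens for at most one $j$, and then $\pi$ is odd, so $g=0$ gives $p_j=0$ as well. Suppose now that $t\neq0$. Then $\pi\nmid 2Q_0\cdots Q_n$ and $p_j=t/Q_j$ for all $j$. Since
\[
4f_1+Ng=(N+4)t+4N\sum_{j=1}^n(1-c_{1j})p_j,
\]
we get $\pi\mid R$, contrary to the choice of $Q_0$.
\end{proof}

Let $T$ be the matrix given by Proposition~\ref{assemble}. Its rank is $m+(m+n+2)-(n+2)=2m$. The next two propositions find the relevant crossing sets.

\begin{Proposition}\label{only}
If a Graver pair $(\vb,\wb)$ of $T$ has its crossing set in $[m]$, then that set is $[m]$ or one of $\sigma_1,\dots,\sigma_n$.
\end{Proposition}
\begin{proof}
Let $\lambda,\mu$ be the types of $\vb,\wb$, and fix $i\in\cross(\vb,\wb)$. By Proposition~\ref{assemble}(b), all blocks of $\ub=\vb+\wb$ are reduced. Apply Lemma~\ref{rules}(a) to the block of $f_i$. After exchanging and negating the vectors if necessary, we have
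\[
f_i(\lambda)=2,\qquad f_i(\mu)=-1.
\]

We first show that $\mu=-\varepsilon$. Let $\ell$ be one of $\ell_1,\dots,\ell_q$, and let $k$ be the capacity of its block. Then $\ell\equiv t\equiv f_i\pmod\nu$ on $M$, where $\nu=\pi_j$ if $\ell=h_j$, and $\nu=4$ otherwise. So $\ell(\lambda)\equiv2$ and $\ell(\mu)\equiv-1\pmod\nu$. As $\nu\geq4$, it follows that $|\ell(\lambda)|\geq2$ and $\ell(\mu)\notin\{0,1\}$. Lemma~\ref{rules}(a) leaves two possibilities:
\begin{enumerate}
\item[(i)] $\ell(\mu)=-1$ and $\ell(\lambda)\leq 2k$;
\item[(ii)] $\ell(\lambda)$ and $\ell(\mu)$ are both at least $2$, or both at most $-2$.
\end{enumerate}
In either case, this block of $\ub$ has a substate of weight $\ell(\mu+\varepsilon)=\ell(\mu)+1$. In case (i) we take the zero state. In case (ii), $\ell(\mu)+1$ lies between $0$ and $\ell(\lambda+\mu)$, and Lemma~\ref{rules}(b) applies: for $k=1$ we have $|\ell(\lambda+\mu)|\geq4$, while $g(\lambda+\mu)$ is odd. Since $f_1,\dots,f_m$ are among the forms $\ell$, we conclude that $\mu+\varepsilon$ splits off $\ub$. But $f_i(\mu+\varepsilon)=0$ and $f_i(\lambda+\mu)=1$. Hence $\mu+\varepsilon=0$, and (i) holds for every $\ell$.

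Now write $\lambda=2\varepsilon+\kappa$ with $\kappa=(t,p_0,\dots,p_n)$. Then
\[
f_i(\kappa)=0,\qquad g(\kappa)\leq4,\qquad h_j(\kappa)\leq0\quad(0\leq j\leq n).
\]
By \eqref{first} we have $t<4$. Since $t\equiv f_i(\kappa)=0\pmod4$, this gives $t\leq0$. All terms on the right of \eqref{second} are therefore nonpositive at $\kappa$, and so $t=0$. The inequalities now read $p_j\geq0$ and $\sum p_j\leq1$. Thus $\kappa=0$ or $\kappa=\varepsilon_j$ for some $j$.

The first $m$ entries of $\wb$ equal $-1$. If $\kappa=0$, those of $\vb$ equal $2$, and the crossing set is $[m]$. If $\kappa=\varepsilon_j$, then $f_i(\kappa)=0$ forces $j\geq1$. For $a\in[m]$ we have $v_a=2-Nc_{aj}$, so the crossing set is $\sigma_j$.
\end{proof}

\begin{Proposition}\label{all}
Each $\sigma_j$ is the crossing set of a semiconformal Graver pair of $T$.
\end{Proposition}
\begin{proof}
Put $\lambda=2\varepsilon+\varepsilon_j$. Then $f_i(\lambda)$ equals $2$ for $i\in\sigma_j$ and $2-N$ for $i\notin\sigma_j$. Also $g(\lambda)=6$, $h_j(\lambda)=2-Q_j$, and $h_a(\lambda)=2$ for $a\neq j$. Lemma~\ref{rules}(c), applied in each block, gives vectors $\vb,\wb\in L$ of types $\lambda,-\varepsilon$. Their crossing set is $\sigma_j$, the vector $\vb$ is positive on $\sigma_j$, and all blocks of $\ub=\vb+\wb$ are reduced.

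It remains to prove that $\ub\in\Gr(T)$. Let $\zb\in L$ satisfy $\zb\sqsubseteq\ub$, and fix $i\in\sigma_j$. As $u_i=1$, we may replace $\zb$ by $\ub-\zb$ if necessary and assume $z_i=0$. We show that $\zb=\mathbf 0$.

Let $\kappa=(t,p_0,\dots,p_n)$ be the type of $\zb$. From $f_i(\kappa)=0$ we get $N\mid t$. For $a\neq j$, the integer $h_a(\kappa)$ is thus divisible by $\pi_a$. It lies in $[-1,2]$ by Lemma~\ref{rules}(c), so it is zero. Since $c_{ij}=0$, identity \eqref{second} yields $t=0$, and hence $p_a=0$ for $a\neq j$. Finally, $h_j(\kappa)=-Q_jp_j$ lies in $[1-Q_j,0]$, so $p_j=0$. Thus $\kappa=0$. Every block of $\zb$ is then a substate of weight zero of a reduced state, and $\zb=\mathbf0$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{universal}
For every simplicial complex $\Delta$ with vertex set $[m]$, $m\geq1$, there is a simple, positively graded toric ideal $I_T$ with $\Delta_T=\Delta$ and $\rank T\leq2m$.
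\end{Theorem}
\begin{proof}
Suppose that $\Delta$ is not a simplex, and let $T$ be as above. By Proposition~\ref{assemble}(a), all faces of $\Delta_T$ lie in $[m]$. By \eqref{criterion} and Propositions~\ref{only} and~\ref{all}, a subset of $[m]$ is a non-face exactly when it contains some $\sigma_j$. So $\Delta_T=\Delta$, and Proposition~\ref{assemble}(c) provides the grading.

The case of a simplex is known \cite[Section 2]{KTV3}. It also follows from Proposition~\ref{assemble}: let $f_1,\dots,f_m$ be the coordinates of $\ZZ^m$ and put $\ell_i=3f_i$. The rank is $m$, and by Lemma~\ref{rules}(a) no Graver pair has its crossing set in $[m]$.
\end{proof}

The matrix constructed for a complex with $n\geq1$ minimal non-faces has $6m+5n+18$ columns. For the boundary of a simplex, two blocks are enough.

\begin{Theorem}\label{boundary}
For every $m\geq2$ there is a simple matrix $T$ of rank $m$ with $m+10$ columns such that $I_T$ is positively graded and $\Delta_T$ consists of all proper subsets of $[m]$.
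\end{Theorem}
\begin{proof}
On $M=\ZZ^2$, with coordinates $(t,y)$, put
\[
f_i=t+iy\quad(i\in[m]),\qquad \ell_1=f_1-3y,\qquad \ell_2=f_m+3y,
\]
and use blocks of capacity $1$. Conditions (H1)--(H3) hold, since $f_1,f_2$ generate $\Hom(M,\ZZ)$ and $\ell_2-\ell_1=(m+5)y$. Proposition~\ref{assemble} gives a matrix of the stated size, and it remains to find the crossing sets in $[m]$.

Let $(\vb,\wb)$ be a Graver pair of types $\lambda,\mu$ whose crossing set is a proper subset of $[m]$. Both types are nonzero. If $f_1f_m$ were positive at both $\lambda$ and $\mu$, the crossing set would be $\emptyset$ or $[m]$. So we may assume that $f_1(\lambda)\leq0\leq f_m(\lambda)$, and then $y(\lambda)\geq1$. It follows that $\ell_1(\lambda)\leq-3$ and $\ell_2(\lambda)\geq3$. By Lemma~\ref{rules}(a) we have $\ell_1(\mu)\leq0\leq\ell_2(\mu)$, so $y(\mu)\geq1$.

Write $\lambda+\mu=(t,y)$, where $y\geq2$, and put $\kappa=(\lfloor t/y\rfloor,1)$ and $\kappa'=\kappa+(1,0)$. Then $\lambda+\mu=a\kappa+b\kappa'$ with integers $a\geq1$ and $b\geq0$. Each of our forms takes consecutive integer values at $\kappa$ and $\kappa'$. Hence its value at $\kappa$ lies between $0$ and its value at $\lambda+\mu$. As $|\ell_j(\lambda+\mu)|\geq3$ for $j=1,2$, Lemma~\ref{rules}(b) shows that $\kappa$ splits off $\vb+\wb$, a contradiction.

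On the other hand, Lemma~\ref{rules}(c) gives vectors $\vb,\wb$ of types $(2,0),(-1,0)$ with crossing set $[m]$, such that both blocks of $\ub=\vb+\wb$ are reduced. Let $\zb\in L$ satisfy $\zb\sqsubseteq\ub$. As before, we may assume $z_1=0$, so that $\zb$ has type $(-y,y)$ for some $y$. Its second block has weight $(m+2)y\in[-1,2]$. Hence $y=0$ and $\zb=\mathbf0$. So $(\vb,\wb)$ is a semiconformal Graver pair, and $[m]\notin\Delta_T$.
\end{proof}

\section{A local characterization of strongly robust toric ideals}\label{sec:local}

In this section $T$ is any simple matrix, $L=\Ker_\ZZ(T)$, and $V$ is the vertex set of $\Delta_T$. Theorem~\ref{universal} shows that a Graver pair can have its crossing set in $V$. We prove that the sum of such a pair must be a Graver element of an unusual kind.

For $\ub\in L$, let $\ord(\ub)$ be the largest number of nonzero summands in a conformal decomposition of $\ub$ in $L$. Its fractional version, a variant of the height studied in \cite{LTZ}, is defined for $\xb\in L_\RR$ by
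\[
\delta(\xb)=\max\Big\{\sum\theta_j:\ \xb=\sum\theta_j\zb_j \text{ conformally},\ \theta_j\geq0,\ \zb_j\in\Gr(T)\Big\}.
\]
On the intersection of $L_\RR$ with a closed orthant, $\delta(\xb)$ is the value of a feasible and bounded linear program with right-hand side $\xb$. So $\delta$ is concave and piecewise linear there. It is positively homogeneous and continuous on all of $L_\RR$. For nonzero $\ub\in L$ we have $\delta(\ub)\geq\ord(\ub)\geq1$. For rational $\xb$, we have $\delta(k\xb)=\ord(k\xb)$ whenever the positive integer $k$ is sufficiently divisible.

\begin{Proposition}\label{concave}
If $\vb,\wb\in L_\RR$ and $\cross(\vb,\wb)\subseteq V$, then $\delta(\vb+\wb)\geq\delta(\vb)+\delta(\wb)$.
\end{Proposition}
\begin{proof}
Assume first that $\vb,\wb$ are rational and $\cross(\vb,\wb)=\{i\}$. After scaling, it suffices to prove $\ord(\vb+\wb)\geq\ord(\vb)+\ord(\wb)$ for $\vb,\wb\in L$. List the summands of longest conformal decompositions of $\vb$ and $\wb$. Outside the coordinate $i$, they all lie in one orthant. Suppose that two of them, $\zb$ and $\zb'$, have opposite signs at $i$. Since $i\in V$, their sum is not in $\Gr(T)$. Nor is it zero, for then $\eb_i\in L$, and $(2\eb_i,-\eb_i)$ would be a Graver pair with crossing set $\{i\}$. So we can replace $\zb,\zb'$ by the two summands of a proper conformal decomposition of $\zb+\zb'$. This preserves the length of the list, its sum, and the common orthant outside $i$. It lowers the sum of the absolute values of the $i$-th entries. After finitely many steps the list is a conformal decomposition of $\vb+\wb$, as required.

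For the general case, let $H_j$ be the hyperplane $x_j=0$ in $L_\RR$. Choose an open chamber $C$ of the arrangement $\{H_j:j\notin V\}$ whose closure contains $\vb+\wb$. Its closure then contains $\vb$ and $\wb$. By continuity, it suffices to treat a dense set of pairs in $C\times C$. Since $T$ is simple, we may therefore assume that $\vb,\wb$ are rational points of $C$ with $v_iw_j\neq v_jw_i$ for all $i\neq j$. No point of the segment $[\vb,\wb]\subset C$ then lies on two of the hyperplanes $H_j$. So each point of the segment has a neighborhood in which the crossing set of any two points is empty or a single element of $V$. By the first paragraph and continuity, $\delta$ is concave on that neighborhood. A locally concave function on a segment is concave, and evaluating at the midpoint gives the result.
\end{proof}

This yields the lower bound in Theorem A.

\begin{Corollary}\label{lower}
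We have $|V|\leq\rank T$.
\end{Corollary}
\begin{proof}
Otherwise some nonzero $\vb\in L$ is supported on $V$, and $0=\delta(\mathbf0)\geq\delta(\vb)+\delta(-\vb)\geq2$.
\end{proof}

\begin{Theorem}\label{local}
Let $A$ have bouquet matrix $T$, and let $S\subseteq[s]$ index its mixed bouquets. Suppose that $\delta(\ub)<2$ for all $\ub\in\Gr(T)$. Then $\Delta_T$ is a simplex, and the following are equivalent:
\begin{enumerate}
\item[(a)] $I_A$ is strongly robust;
\item[(b)] $I_T$ is $([s]\setminus\{i\})$-Lawrence for each $i\notin S$;
\item[(c)] no element of $\Gr(T)$ is a sum of two nonzero vectors of $\Ker_\ZZ(T)$ that is conformal on $S$.
\end{enumerate}
The hypothesis holds if $I_A$ has codimension at most three, or if $\Gr(T)$ consists of circuits.
\end{Theorem}
\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) follow from \cite[Theorem 4.2]{PTV} and \eqref{criterion}. By Proposition~\ref{concave}, a Graver pair $(\vb,\wb)$ with crossing set in $V$ would satisfy $\delta(\vb+\wb)\geq2$. So there is no such pair, and $V\in\Delta_T$. Since (b) says that $[s]\setminus S\subseteq V$, this also proves (b)$\Rightarrow$(c).

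For the last assertion, let $\ub\in\Gr(T)$ and suppose that $\delta(\ub)\geq2$. A basic optimal solution gives a conformal sum $\ub=\sum_{j=1}^r\theta_j\zb_j$, with linearly independent $\zb_j\in\Gr(T)$, all $\theta_j>0$, and $\sum\theta_j\geq2$. By independence, no $\zb_j$ equals $\ub$. Thus $\ub$ is not a circuit. Moreover $\theta_j<1$ for all $j$, since otherwise $\zb_j\sqsubseteq\ub$. Hence $r\geq3$. Lemma~\ref{height} excludes $r=3$, so $L$ has rank at least four.
\end{proof}

We finish with a small matrix for which the conclusion fails.

\begin{Example}\label{six}
Let
\[
T=\left(\begin{array}{rrr|cc|cc|cc|cc}
1&-1&1&0&0&0&0&0&0&0&0\\
1&0&0&1&2&0&0&0&0&0&0\\
0&1&0&0&0&1&2&0&0&0&0\\
2&-1&0&0&0&0&0&1&2&0&0\\
-1&2&0&0&0&0&0&0&0&1&2
\end{array}\right).
\]
The sum of the rows is positive, so $I_T$ is positively graded. The entries $u_1,u_2,u_5,u_7,u_9,u_{11}$ are free parameters for $L$, and in terms of them the eleven coordinates are pairwise non-proportional. So $I_T$ is simple of codimension six. We claim that $1$ and $2$ are vertices of $\Delta_T$, while $\{1,2\}$ is not a face.

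Regard the last four pairs of coordinates as blocks $(x,x')$ of weight $-x-2x'$, and call $(u_1,u_2)$ the type of $\ub\in L$. Then $u_3=u_2-u_1$, and the four weights are
\[
u_1,\qquad u_2,\qquad 2u_1-u_2,\qquad 2u_2-u_1.
\]
Every state is a conformal sum of states of weights $\pm1$ and $\pm2$. So parts (a) and (b) of Lemma~\ref{rules} hold with $k=\infty$, by the same proofs.

Suppose that a Graver pair with sum $\ub$ has crossing set $\{1\}$. As in Proposition~\ref{assemble}(b), all blocks of $\ub$ are reduced. By Lemma~\ref{rules}(a), we may take the two types to be $(2j,a)$ and $(-1,b)$, with $j\geq1$ and $ab\geq0$. Put $c=a+b$. In the third block the two weights are $4j-a$ and $-2-b$. Lemma~\ref{rules}(a) therefore gives $a\geq4j-1$ if $a,b\geq0$, and $b\leq-1$ if $a,b\leq0$. Thus $c\geq4j-1$ or $c\leq-1$. Now $u_3=c-2j+1$, and the weights of $\ub$ are
\[
2j-1,\qquad c,\qquad 4j-2-c,\qquad 2c-2j+1.
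\]
A vector of type $(0,1)$ has third entry $1$ and weights $0,1,-1,2$. Let $\tau=\pm1$ be the sign of $c$. By Lemma~\ref{rules}(b), there is a vector $\zb\sqsubseteq\ub$ in $L$ of type $(0,\tau)$ if $c$ is odd, and of type $(0,2\tau)$ if $c$ is even. This contradicts $\ub\in\Gr(T)$. Hence $1$ is a vertex, and by symmetry so is $2$.

Finally, the vectors
\[
\vb=(2,2,0,0,-1,0,-1,0,-1,0,-1),\quad \wb=(-1,-1,0,1,0,1,0,1,0,1,0)
\]
lie in $L$ and have crossing set $\{1,2\}$. A vector $\zb\sqsubseteq\vb+\wb$ in $L$ has $z_3=0$, so its type is $(0,0)$ or $(1,1)$. Since the state $(1,-1)$ is reduced, $\zb$ is $\mathbf 0$ or $\vb+\wb$. Thus $(\vb,\wb)$ is a semiconformal Graver pair, and $\{1,2\}\notin\Delta_T$.
\end{Example}

Two quantitative points remain open.

\begin{Question}\label{open}
Is every simplicial complex with $m$ vertices the strongly robust complex of a simple matrix of rank exactly $m$? Is the strongly robust complex always a simplex in codimensions four and five?
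\end{Question}

By Section~\ref{sec:universal}, the first answer is positive for simplices and their boundaries. By the proof of Theorem~\ref{local}, a counterexample in codimension four would need a Graver element $\ub$ of full support with $\delta(\ub)\geq2$.

\begin{thebibliography}{KTV3}

\bibitem[EW]{EW} G. Ewald and U. Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. \textbf{19} (1991), 275--278.

\bibitem[KTV1]{KTV1} D. Kosta, A. Thoma and M. Vladoiu, \emph{On the strongly robust property of toric ideals}, J. Algebra \textbf{616} (2023), 1--25; arXiv:2206.03121.

\bibitem[KTV2]{KTV2} D. Kosta, A. Thoma and M. Vladoiu, \emph{The strongly robust simplicial complex of monomial curves}, arXiv:2305.11743.

\bibitem[KTV3]{KTV3} D. Kosta, A. Thoma and M. Vladoiu, \emph{On the dimension of the strongly robust complex for configurations in general position}, arXiv:2510.04730.

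\bibitem[LTZ]{LTZ} J. Liu, L. E. Trotter, Jr.\ and G. M. Ziegler, \emph{On the height of the minimal Hilbert basis}, Results Math. \textbf{23} (1993), 374--376.

\bibitem[PTV]{PTV} S. Petrovi\'c, A. Thoma and M. Vladoiu, \emph{Bouquet algebra of toric ideals}, J. Algebra \textbf{512} (2018), 493--525; arXiv:1507.02740.

\bibitem[St]{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., Providence, RI, 1996.

\bibitem[Su]{Su} S. Sullivant, \emph{Strongly robust toric ideals in codimension $2$}, J. Algebr. Stat. \textbf{10} (2019), 128--136; arXiv:1610.07476.

\end{thebibliography}

\end{document}
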